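\documentclass[11pt, a4paper]{article}

\usepackage{amsmath, amssymb, amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remark}
\newtheorem{cond}[theorem]{Regularity Condition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bigO}{\mathcal{O}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}
\newcommand{\br}[1]{\langle #1 \rangle}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\dist}{dist}

\title{Hard to soft edge transition for the Muttalib-Borodin ensembles with real parameter $\theta$ and general potential}
\author{Claude}
\date{Autonomous unpublished manuscript}

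\begin{document}
\maketitle

\begin{abstract}
  Wang and Xu obtained the limiting kernel of the Muttalib-Borodin ensembles at the transition from a hard edge to a soft edge, for integer $\theta \geq 2$ and for analytic potentials that satisfy several global conditions. We prove universality at this transition for real $\theta$, with no hypothesis on the equilibrium measure except the asymptotics of its density at $0$. The potential need only be locally H\"older continuous, and the support may have any number of components and any singular points. The same theorem covers, for every $\theta > 0$, the ordinary hard edge and the transitions of all higher orders. The limit is identified as the reproducing kernel of a pair of spaces of entire functions. The proof uses no parametrices. It rests on a priori estimates that follow from the reality of zeros and a maximum principle for the Muttalib-Borodin interaction.
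\end{abstract}

\tableofcontents

\section{Introduction}

Let $\theta > 0$ and $\alpha > -1$. The Muttalib-Borodin (MB) ensemble of Laguerre type \cite{Muttalib, Borodin} is the random configuration $0 < x_1 < \dots < x_n$ with density proportional to
\begin{equation} \label{eq:pdf}
  \prod_{l < m} (x_m - x_l)(x_m^{\theta} - x_l^{\theta}) \prod_{l = 1}^n x_l^{\alpha} e^{-NV(x_l)}.
\end{equation}
Every potential $V$ in this paper is continuous on $[0, \infty)$, satisfies $V(x)/\log x \to +\infty$ as $x \to \infty$, and is normalized by $V(0) = 0$. Let $p_l, q_l$ be the monic polynomials of degree $l$ with $\int_0^{\infty} p_l(x) q_m(x^{\theta}) x^{\alpha} e^{-NV(x)} dx = \kappa_l \delta_{l, m}$. The ensemble is determinantal, with correlation kernel
\begin{equation}
  K_n(x, y) = x^{\alpha} e^{-NV(x)} \K_n(x, y^{\theta}), \qquad \K_n(z, \xi) = \sum_{l = 0}^{n - 1} \frac{p_l(z) q_l(\xi)}{\kappa_l}.
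\end{equation}
When $N/n \to 1$, the particles are distributed according to the equilibrium measure $\mu_V$, the probability measure that minimizes
\begin{equation} \label{eq:energy}
  -\frac{1}{2} \iint \log \bigl( |x - y| \, |x^{\theta} - y^{\theta}| \bigr) d\mu(x) d\mu(y) + \int V d\mu.
\end{equation}

At an ordinary hard edge, the density of $\mu_V$ behaves like $x^{-1/(\theta + 1)}$ at $0$. Borodin \cite{Borodin} computed the limit of $K_n$ there for linear $V$. Universality of his kernel was proved by Kuijlaars and Molag \cite{KM} for $\theta = 1/2$, by Molag \cite{Molag} for $1/\theta \in \Z$, by Wang and Zhang \cite{WZ} for $\theta \in \Z$, and by Wang \cite{Wang} for real $\theta$. These papers treat one-cut regular analytic potentials by Riemann-Hilbert (RH) methods.

Claeys and Romano \cite{CR} observed that the density behaves like $x^{(\theta - 1)/(\theta + 1)}$ when the support is about to leave the origin. An example for $\theta > 1$ is $V(x) = x^2 - 2\sqrt{2/\theta}\, x$. Wang and Xu \cite[Theorem 1.6]{WX} showed that $K_n$ then converges, in a double scaling limit, to a kernel $K^{(\tau)}$ built from a model RH problem of size $\theta + 1$. Their theorem assumes that
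\begin{enumerate}
\item[(i)] $\theta$ is an integer, $\theta \geq 2$;
\item[(ii)] $V$ is real analytic and one-cut regular away from $0$;
\item[(iii)] a certain constant $A_2$ determined by $V$ is not zero;
\item[(iv)] for every $t \in (0, 1)$, the potential $V/t$ is one-cut regular with two soft edges.
\end{enumerate}
To our knowledge this is the only earlier result on the transition for $\theta \neq 1$. For $\theta = 1$ see \cite{CK}. In this paper we remove all four assumptions, and we treat the transitions of every order.

\subsection{Statement of main results}

We use the conjugate exponents and the angles
\begin{equation}
  a_1 = 1 + \frac{1}{\theta}, \quad a_2 = 1 + \theta, \quad \frac{1}{a_1} + \frac{1}{a_2} = 1, \qquad \varphi_j = \frac{\pi}{a_j}, \quad \varphi = \varphi_2.
\end{equation}

\begin{cond}[Edge of order $k$] \label{cond:edge}
  $V$ is locally H\"older continuous on $[0, \infty)$. Near $0$, the measure $\mu_V$ has a density $\psi_V$ such that
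  \begin{equation}
    \psi_V(x) = d_1 x^{\frac{k\theta}{\theta + 1} - 1} (1 + o(1)), \qquad x \to 0_+,
  \end{equation}
  where $d_1 > 0$ and $k$ is a positive integer with $k/(\theta + 1) \notin \Z$.
\end{cond}

The ordinary hard edge is $k = 1$. The hard to soft edge transition is $k = 2$ if $\theta \neq 1$, and $k = 3$ if $\theta = 1$. Put
\begin{equation} \label{eq:constants}
  \rho = \frac{\pi d_1}{|\sin k\varphi|}, \qquad \eps_n = (\rho n)^{-1/k}, \qquad h^{(k, \tau)}(\zeta) = \sgn(\sin k\varphi) \frac{\theta + 1}{k\theta} \zeta^k - \tau \zeta.
\end{equation}
In Section \ref{subsec:kernel} we attach to each such polynomial $h$ an entire function $\K_h$ on $\C^2$, which depends only on $\theta$, $\alpha$ and $h$. We write $K_h(x, y) = x^{\alpha} \K_h(x, y^{\theta})$.

\begin{theorem} \label{thm:main}
  Let $\theta > 0$, $\alpha > -1$, and let $V$ satisfy Regularity Condition \ref{cond:edge}. There are constants $\gamma_+, \gamma_- > 0$ with the following property. Suppose that $N/n \to 1$ and $\gamma_{\pm} (N - n) \eps_n \to \tau \in \mathbb{R}$, where $\pm$ is the sign of $n - N$. Then there are real entire functions $R_n$ such that
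  \begin{equation} \label{eq:main}
    \lim_{n \to \infty} e^{R_n(x^{\theta}) - R_n(y^{\theta})} \, \eps_n^{a_1} K_n \bigl( \eps_n^{a_1} x, \eps_n^{a_1} y \bigr) = K_{h^{(k, \tau)}}(x, y).
  \end{equation}
  After division by $x^{\alpha}$, the convergence is uniform on compact subsets of $[0, \infty)^2$.
\end{theorem}

The exponential factor does not affect the point process. So all correlation functions converge, and by Hadamard's inequality so does the probability that $(0, \eps_n^{a_1} s)$ contains no particle. For analytic potentials the statement simplifies.

\begin{theorem} \label{thm:analytic}
  Let $V$ be real analytic on $[0, \infty)$, and suppose that $\supp \mu_V$ contains an interval $[0, \delta]$. Then:
  \begin{enumerate}
  \item Regularity Condition \ref{cond:edge} holds for some $k$.
  \item One may take $R_n = 0$ if $k \leq 2$ or if $\theta$ is irrational.
  \item $\gamma_+ = \gamma_-$. If $\supp \mu_V = [0, b]$, the common value is $c_V^{-\theta/(\theta + 1)}$, where $c_V = b\theta (1 + \theta)^{-1 - 1/\theta}$.
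  \end{enumerate}
\end{theorem}

In the setting of \cite{WX}, our parameter is therefore $\tau = \lim (N - n)/\sqrt{A_1 n}$, where $A_1 = c_V^{2\theta/(\theta + 1)} \rho$ as in that paper.\footnote{This is the convention $n/N = 1 - \tau \sqrt{A_1/n}$ of \cite[Theorem 1.5 and Proposition 5.1]{WX}. The statement of \cite[Theorem 1.6]{WX} is printed with the opposite sign.} Both theorems apply to the quadratic potential above, so for integer $\theta \geq 2$ we have $K_{h^{(2, \tau)}} = K^{(\tau)}$. In the same way, linear $V$ shows that the kernel with $h(\zeta) = \zeta$ is Borodin's kernel, up to a dilation. Thus the case $k = 1$ of Theorem \ref{thm:main} also removes the global hypotheses from the hard edge theorems quoted above.

Theorem \ref{thm:main} follows from a result for varying potentials, which gives the full unfolding of the edge of order $k$. To state it we introduce the variable $r$ by
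\begin{equation}
  x = r^{a_1}, \qquad x^{\theta} = r^{a_2}.
\end{equation}
Functions and measures on the half-line are expressed in $r$ unless the letter $x$ is displayed. The potential of a signed measure $\sigma$, normalized to vanish at $0$, is
\begin{equation}
  U^{\sigma}(r) = \int \Bigl( \log \bigl| 1 - (r/t)^{a_1} \bigr| + \log \bigl| 1 - (r/t)^{a_2} \bigr| \Bigr) d\sigma(t).
\end{equation}
We call a real polynomial $h(\zeta) = \sum_{l = 1}^k \mathsf{c}_l \zeta^l$ \emph{admissible} if $\mathsf{c}_k \sin k\varphi > 0$, and we set $\N(r) = \pi^{-1} \Im h(re^{i\varphi})$.

\begin{cond}[Varying potentials] \label{cond:varying}
  There are signed measures $\mu_n$ of total mass $1$, an admissible $h$, positive constants $B, C, \delta, \varkappa$, and numbers $0 < \eps_n \leq Cn^{-\varkappa}$, such that:
  \begin{enumerate}
  \item $\supp \mu_n \subseteq [0, B]$, and $|V_n(r) - V_n(r')| \leq C|r - r'|^{\varkappa}$ on $[0, B + 1]$.
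  \item $U^{\mu_n}$ is continuous and $U^{\mu_n} \leq V_n$, with equality on $[0, \delta] \cup \supp \mu_n$.
  \item $\mu_n \geq 0$ on $[C\eps_n, \infty)$. The function $\N_n(r) = n\mu_n([0, \eps_n r])$ is absolutely continuous on $[0, \delta/\eps_n]$, with $|\N_n'(r)| \leq C(1 + r)^C$ there, and $\N_n \to \N$ pointwise.
  \end{enumerate}
\end{cond}

\begin{theorem} \label{thm:varying}
  Consider \eqref{eq:pdf} with $NV$ replaced by $nV_n$, and assume Regularity Condition \ref{cond:varying}. There are real entire functions $W_{n, 1}, W_{n, 2}$, independent of $\alpha$, such that $nV_n(\eps_n r) - W_{n, 1}(r^{a_1}) - W_{n, 2}(r^{a_2}) \to 0$ locally uniformly on $[0, \infty)$, and
  \begin{equation} \label{eq:varying}
    \lim_{n \to \infty} e^{-W_{n, 1}(z) - W_{n, 2}(\xi)} \eps_n^{a_1(\alpha + 1)} \K_n(\eps_n^{a_1} z, \eps_n^{a_2} \xi) = \K_h(z, \xi)
  \end{equation}
  locally uniformly on $\C^2$. Moreover, with the value of $\alpha$ shown as a superscript, we have locally uniformly on $\C$
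  \begin{align}
    \frac{e^{-W_{n, 1}(z)} p_n(\eps_n^{a_1} z)}{e^{-W_{n, 1}(-1)} p_n(-\eps_n^{a_1})} & \to \frac{\K^{\alpha}_h(z, -1) - z \K^{\alpha + 1}_h(z, -1)}{\K^{\alpha}_h(-1, -1) + \K^{\alpha + 1}_h(-1, -1)}, \label{eq:p} \\
    \frac{e^{-W_{n, 2}(\xi)} q_n(\eps_n^{a_2} \xi)}{e^{-W_{n, 2}(-1)} q_n(-\eps_n^{a_2})} & \to \frac{\K^{\alpha}_h(-1, \xi) - \xi \K^{\alpha + \theta}_h(-1, \xi)}{\K^{\alpha}_h(-1, -1) + \K^{\alpha + \theta}_h(-1, -1)}. \label{eq:q}
  \end{align}
\end{theorem}

Our method gives no rate of convergence, and it gives the asymptotics of $p_n$ and $q_n$ only in the ratio form \eqref{eq:p}, \eqref{eq:q}. Under (i)--(iii), the normalizing constants are found in \cite[Theorem 1.5]{WX}. We show in Remark \ref{rmk:A2} that (iii) can be deleted from that theorem too.

\subsection{The limiting kernels} \label{subsec:kernel}

For $j = 1, 2$ let $S_j = \{ \zeta : |\arg \zeta| < \varphi_j \}$. The map $\zeta \mapsto -\zeta^{a_j}$ sends $S_j$ conformally onto $\C \setminus [0, \infty)$, and sends $re^{\pm i\varphi_j}$ to $r^{a_j}$. For admissible $h$, put $h_1(\zeta) = -h(-\zeta)$ and $h_2(\zeta) = h(\zeta)$. Then
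\begin{equation} \label{eq:h_boundary}
  \Im h_j(re^{i\varphi_j}) = \pi \N(r), \qquad \Re h_1(re^{i\varphi_1}) + \Re h_2(re^{i\varphi_2}) = 0.
\end{equation}
Let $\E_1$ and $\E_2$ be the spaces of entire functions $f_1$ and $f_2$ such that, as $\zeta \to \infty$ in $\overline{S_1}$ and $\overline{S_2}$ respectively,
\begin{equation}
  f_1(-\zeta^{a_1}) = \bigO \bigl( |\zeta|^{-\frac{1}{2} - \frac{\alpha + 1}{\theta}} e^{\Re h_1(\zeta)} \bigr), \qquad f_2(-\zeta^{a_2}) = \bigO \bigl( |\zeta|^{-\frac{3}{2} - \alpha} e^{\Re h_2(\zeta)} \bigr).
\end{equation}
By \eqref{eq:h_boundary}, the pairing $\br{f_1, f_2} = \int_0^{\infty} f_1(x) f_2(x^{\theta}) x^{\alpha} dx$ converges absolutely.

\begin{theorem} \label{thm:kernel}
  For every admissible $h$ there is exactly one entire function $\K_h$ on $\C^2$ such that, for all real $z, \xi \leq -1$, we have $\K_h(\cdot, \xi) \in \E_1$, $\K_h(z, \cdot) \in \E_2$, and
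  \begin{equation} \label{eq:reproducing}
    \br{\K_h(\cdot, \xi), f_2} = f_2(\xi), \qquad \br{f_1, \K_h(z, \cdot)} = f_1(z) \qquad \text{for all } f_1 \in \E_1, \ f_2 \in \E_2.
  \end{equation}
  It is positive for $z, \xi \leq -1$.
\end{theorem}

The next theorem extends the hard edge limit in \cite[Theorem 1.7]{WX} to all $\theta$ and $k$. We do not study the opposite limit $\tau \to +\infty$.

\begin{theorem} \label{thm:hard_limit}
  For $k \geq 2$, the function $\K_{h^{(k, \tau)}}$ depends continuously on $\tau$. As $\tau \to -\infty$, the kernel $|\tau|^{-a_1} K_{h^{(k, \tau)}}(|\tau|^{-a_1} x, |\tau|^{-a_1} y)$ converges to the kernel $K_h(x, y)$ with $h(\zeta) = \zeta$.
\end{theorem}

\subsection{Strategy and organization}

We show that the rescaled kernels form a normal family, and that every limit satisfies \eqref{eq:reproducing}. For orthogonal polynomials, this way of proving universality is due to Lubinsky \cite{Lubinsky}; see \cite{LL} for varying weights and \cite{ELW} for recent developments. It depends on the positivity and the extremal property of the Christoffel-Darboux kernel, which are not available when $\theta \neq 1$.

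Our substitute is the following. For $\xi_0 < 0$, the polynomial $P = \K_n(\cdot, \xi_0)$ has only positive zeros. Let $\check{P}$ be a polynomial whose zeros are their $\theta$-th powers, a device that also appears in \cite[Section 5.2]{WX}. Then $P(x) \check{P}(x^{\theta})$ has constant sign, and the reproducing property bounds its integral. The logarithm of each factor can be recovered from that of the product by a double layer potential on a wedge. Together with a maximum principle, this determines the size of $P$ up to a power of the rescaled variable. The exact power is then found from a scalar RH problem with a shift. Such problems were introduced for biorthogonal polynomials in \cite{CW} and used for the MB ensemble in \cite{CR, WZ, WX}.

Section \ref{sec:equilibrium} contains the potential theory. The a priori estimates are proved in Section \ref{sec:apriori}, and the limit is identified in Section \ref{sec:limit}. The theorems are deduced in Section \ref{sec:proofs}.

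\paragraph{Notation}
We write $\br{\zeta} = 2 + |\zeta|$, and $|\lambda|$ for the mass of a positive measure $\lambda$. The letter $C$ denotes positive constants that do not depend on $n$, and $n$ is always assumed large. All measures $\sigma$ have compact support in $[0, \infty)$ and satisfy $\int |\log t| \, d|\sigma|(t) < \infty$.

The substitution $x \mapsto x^{\theta}$ leaves $r$ unchanged and, up to a constant factor in the weight, replaces $(\theta, \alpha, h)$ by $(1/\theta, (\alpha + 1)/\theta - 1, h_1)$. It interchanges the indices $1, 2$ and the two arguments of $\K_n$. We refer to this as \emph{symmetry}.

\section{Potential theory and the equilibrium measure} \label{sec:equilibrium}

\subsection{Double layer representation}

For a signed measure $\sigma$ and $\zeta \in S_j$, let
\begin{equation}
  g^{\sigma}_j(\zeta) = \int \log \bigl( 1 + (\zeta/t)^{a_j} \bigr) d\sigma(t), \qquad u^{\sigma}_j(\zeta) = \int \log \bigl| 1 + (\zeta/t)^{a_j} \bigr| d\sigma(t).
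\end{equation}
The second formula is also used on $\partial S_j$, so that $U^{\sigma}(r) = u^{\sigma}_1(re^{i\varphi_1}) + u^{\sigma}_2(re^{i\varphi_2})$. The contour $\Gamma = \partial S_2$, oriented with $S_2$ on its left, divides the plane into $S_2$ and $-S_1$. Define
\begin{equation}
  G^{\sigma}(\zeta) = g^{\sigma}_2(\zeta) \quad \text{on } S_2, \qquad G^{\sigma}(\zeta) = -g^{\sigma}_1(-\zeta) \quad \text{on } -S_1.
\end{equation}
If $r$ is not an atom of $\sigma$, then from either side of $\Gamma$
\begin{equation} \label{eq:ImG}
  \Im G^{\sigma}(re^{\pm i\varphi}) = \pm \pi \sigma([0, r]).
\end{equation}
The real part has the jump $U^{\sigma}(r)$.

\begin{lemma} \label{lem:layer}
  For $\zeta \notin \Gamma$,
  \begin{equation} \label{eq:Gprime}
    (G^{\sigma})'(\zeta) = \frac{1}{2\pi i} \int_{\Gamma} \frac{U^{\sigma}(|w|)}{(w - \zeta)^2} dw.
  \end{equation}
  For $\zeta = se^{iy} \in S_j$,
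  \begin{equation} \label{eq:layer}
    u^{\sigma}_j(\zeta) = \int_0^{\infty} U^{\sigma} d\omega_{j, \zeta}, \qquad d\omega_{j, \zeta}(r) = \frac{1}{2\pi} \sum_{\pm} \frac{s \sin(\varphi_j \pm y)}{r^2 - 2rs\cos(\varphi_j \pm y) + s^2} dr.
  \end{equation}
\end{lemma}

\begin{proof}
  First let $\sigma = \delta_t$. Then $G^{\sigma}(w)/w$ is bounded near $0$, is $\bigO(|w|^{-1} \log |w|)$ at $\infty$, and has only logarithmic singularities on $\Gamma$. Cauchy's formula in the two sectors gives
  \[
    G^{\sigma}(\zeta) = \frac{1}{2\pi i} \int_{\Gamma} U^{\sigma}(|w|) \Bigl( \frac{1}{w - \zeta} - \frac{1}{w} \Bigr) dw.
  \]
  Differentiation gives \eqref{eq:Gprime}. Since $dw/w$ is real on $\Gamma$, taking real parts gives \eqref{eq:layer}. The integrals of the absolute values in \eqref{eq:Gprime} and \eqref{eq:layer} are $\bigO(1 + |\log t|)$, so Fubini's theorem gives the general case.
\end{proof}

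For $0 < \vartheta < 2\pi$ we have $\int_0^{\infty} \sin \vartheta \, (r^2 - 2r\cos \vartheta + 1)^{-1} dr = \pi - \vartheta$. The angles $\varphi_j \pm y$ lie in $(0, 2\varphi_j)$, and $2\varphi_j < 2\pi$. With $d\varpi_s = s(r^2 + s^2)^{-1} dr$, this gives three properties.
\begin{enumerate}
\item[(W1)] $\omega_{j, \zeta}$ has total mass $1 - 1/a_j$ and total variation at most $1$.
\item[(W2)] If $a_j \geq 2$, then $\omega_{j, \zeta} \geq 0$. In all cases, $\omega_{j, \zeta} \geq -C\varpi_{|\zeta|}$.
\item[(W3)] For $s > 0$, $C^{-1} \varpi_s \leq \omega_{j, s} \leq C\varpi_s$.
\end{enumerate}
If $\sigma$ has no atoms and $U^{\sigma} = 0$ on $[0, \delta]$, then by \eqref{eq:Gprime} the function $G^{\sigma}$ extends analytically to $|\zeta| < \delta$, with $G^{\sigma}(0) = 0$ and
\begin{equation} \label{eq:gamma}
  (G^{\sigma})'(0) = \gamma(\sigma) := \frac{\sin \varphi}{\pi} \int_0^{\infty} \frac{U^{\sigma}(r)}{r^2} dr.
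\end{equation}
In that case $\sigma$ has an analytic density on $[0, \delta)$, by \eqref{eq:ImG}.

\subsection{Maximum principle}

\begin{lemma} \label{lem:max}
  Let $\mu$ be a positive measure with continuous potential and with a smooth density $\psi$ on $(0, \infty)$. Let $\lambda$ be a measure of the same kind, or a finite sum of unit masses in $(0, \infty)$, and suppose $|\lambda| < |\mu|$. Then $U = U^{\lambda - \mu}$ attains its maximum at a point $r_0 \in \supp \mu$. If $r_0 > 0$, then
  \begin{equation} \label{eq:max}
    \int_{r_0/2}^{2r_0} \frac{U(r_0) - U(r)}{(r - r_0)^2} dr \leq C\psi(r_0),
  \end{equation}
  where $C$ depends only on $\theta$.
\end{lemma}

\begin{proof}
  $U$ is upper semicontinuous and tends to $-\infty$, so it has a maximum point $r_0$, which is not an atom of $\lambda$.

  Suppose $r_0 > 0$. Near $r_0$ the measure $\lambda - \mu$ has a smooth density $\varrho \geq -\psi$, and $U(r) - U(r_0) = \bigO((r - r_0)^2)$. Since $\int_{\Gamma} (w - \zeta)^{-2} dw = 0$, we may replace $U$ by $U - U(r_0)$ in \eqref{eq:Gprime} and let $\zeta \to r_0 e^{i\varphi}$. Comparison with the derivative of \eqref{eq:ImG} gives
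  \[
    -2\pi^2 \varrho(r_0) = \int_0^{\infty} \bigl( U(r_0) - U(r) \bigr) \Bigl[ \frac{1}{(r - r_0)^2} - \Re \frac{1}{(re^{-i\varphi} - r_0 e^{i\varphi})^2} \Bigr] dr.
  \]
  We have $|re^{-i\varphi} - r_0 e^{i\varphi}|^2 = (r - r_0)^2 + 4rr_0 \sin^2 \varphi$. So the bracket is positive, and it is at least $C^{-1}(r - r_0)^{-2}$ on $[r_0/2, 2r_0]$. This proves $\psi(r_0) > 0$ and \eqref{eq:max}.

  Suppose $r_0 = 0 \notin \supp \mu$. Then $U \leq 0$, and $U \leq -1$ on some interval. By \eqref{eq:layer} and (W3), $u_2^{\lambda - \mu}(s) \leq -s/C$ for small $s > 0$. But $u_2^{\lambda - \mu}(s) \geq -u_2^{\mu}(s) \geq -Cs^{a_2}$, and $a_2 > 1$. This is a contradiction.
\end{proof}

For $\eta > 0$, let $\sigma^{[\eta]}$ be the average of the dilates of $\sigma$ by factors $e^s$, taken with respect to a smooth probability density in $s$ that is supported in $[-\eta, \eta]$ and is $\bigO(1/\eta)$. It has a smooth density on $(0, \infty)$, and its potential is the same average of $U^{\sigma}(re^{-s})$. We obtain an analogue of the classical domination principle \cite{ST}.

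\begin{lemma} \label{lem:domination}
  Let $\lambda$ and $\mu \neq 0$ be positive measures with continuous potentials and $|\lambda| \leq |\mu|$. If $U^{\lambda} \leq U^{\mu} + \ell$ on $\supp \mu$ for a constant $\ell$, then this holds on $[0, \infty)$.
\end{lemma}

\begin{proof}
  Apply Lemma \ref{lem:max} to $(1 - \eta) \lambda^{[\eta]}$ and $\mu^{[\eta]}$. Their potentials converge locally uniformly to $U^{\lambda}$ and $U^{\mu}$ as $\eta \to 0$, and $\supp \mu^{[\eta]}$ lies within $\bigO(\eta)$ of $\supp \mu$.
\end{proof}

\subsection{Deformation of the equilibrium measure}

We use the following facts from \cite[Section 2]{BLTW}. Let $E$ be $[0, \infty)$, or a finite union of nondegenerate compact intervals in it. Among positive measures on $E$ of a given mass, \eqref{eq:energy} has a unique minimizer $\mu$, and $\mu$ has compact support. It is characterized by the condition that $\int \log(|x - y| \, |x^{\theta} - y^{\theta}|) d\mu(y) - V(x)$ is at most some constant quasi-everywhere on $E$, and at least that constant on $\supp \mu$.

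Averaging over short intervals shows that the upper bound holds everywhere on $E$. The two logarithmic potentials are then upper semicontinuous with a sum that is continuous on $\supp \mu$. So each is continuous on the support, and hence in the plane by the continuity principle \cite{ST}. Thus $U^{\mu}$ is continuous, and for a constant $\ell$,
\begin{equation} \label{eq:EL}
  U^{\mu} - V - \ell \leq 0 \text{ on } E, \quad \text{with equality on } \supp \mu.
\end{equation}

For compact $E \ni 0$, let $\nu_E$ be the minimizing probability measure for $V = 0$. By \eqref{eq:EL} and Lemma \ref{lem:domination} with $\lambda = 0$, we have $U^{\nu_E} \geq 0$ everywhere and $U^{\nu_E} = 0$ on $E$.

The next proof is modelled on the monotonicity in the mass that is known for $\theta = 1$ \cite{BR}.

\begin{prop} \label{prop:deformation}
  Assume Regularity Condition \ref{cond:edge}. There is $\delta > 0$, and for $t$ near $1$ there are signed measures $\lambda_t$ of total mass $t$, supported in a fixed compact set, such that $\lambda_1 = \mu_V$ and the following hold.
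  \begin{enumerate}
  \item $\lambda_t \geq 0$ on $(\delta, \infty)$. The potential $U^{\lambda_t}$ is continuous, and $U^{\lambda_t} \leq V$ with equality on $[0, 2\delta] \cup \supp \lambda_t$.
  \item For $t \neq 1$, the functions $H_t = G^{(\lambda_t - \mu_V)/(t - 1)}$ are analytic in $|\zeta| < 2\delta$ and locally uniformly bounded there, with $H_t(0) = 0$. As $t \to 1_{\pm}$, $H_t'(0)$ tends to a limit $\gamma_{\pm} > 0$.
  \end{enumerate}
\end{prop}

\begin{proof}
  Choose $\delta$ so that the density of $\mu_V$ with respect to $dr$ is comparable to $r^{k - 1}$ on $(0, 4\delta]$. Let $\nu_0$ be the measure $dr$ on $[0, \delta]$. Define $\lambda_t$ by requiring $\lambda_t + \nu_0$ to be the minimizer of mass $t + \delta$ for the potential $V + U^{\nu_0}$. By \eqref{eq:EL} there is $\ell_t$ such that
  \[
    \Phi_t := U^{\lambda_t} - V - \ell_t \leq 0, \quad \text{with equality on } \supp(\lambda_t + \nu_0).
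  \]
  The characterization of the minimizer gives $\lambda_1 = \mu_V$ and $\ell_1 = 0$. Lemma \ref{lem:domination}, applied to $\lambda + \nu_0$ and $\lambda_t + \nu_0$, gives an extremal property:
  \begin{quote}
    $(*)$ If $\lambda \geq -\nu_0$ has total mass at most $t$ and a continuous potential, and if $U^{\lambda} - V - \ell \leq 0$ on $[0, \infty)$, then $U^{\lambda} - V - \ell \leq \Phi_t$.
  \end{quote}
  In particular, $\Phi_t(r)$ is nondecreasing and concave in $t$.

  Let $\nu^* = \nu_{[0, 3\delta]}^{[\eta]}$ with $\eta$ small. It has a bounded density and is supported in $[0, 4\delta]$. Its potential is nonnegative and vanishes on $[0, 2\delta]$. Choose $t_0 \in (0, 1)$ with $\mu_V + \nu_0 \geq t_0 \nu^*$. For $1 - t_0 \leq t \leq 1$, the choice $\lambda = \mu_V - (1 - t)\nu^*$ in $(*)$ gives $\Phi_t \geq \Phi_1 - (1 - t) U^{\nu^*}$. Hence for all $t \geq 1 - t_0$ we have $\Phi_t = 0$ on $[0, 2\delta]$, and so $\ell_t = 0$. For $1 - t_0 \leq t \leq 2$, the support of $\lambda_t$ lies in the compact set $\{ \Phi_2 = 0 \}$. This proves part 1.

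  By concavity, the potential $(\Phi_t - \Phi_1)/(t - 1)$ of $(\lambda_t - \mu_V)/(t - 1)$ is nonincreasing in $t$, and it lies between $0$ and $U^{\nu^*}$. By \eqref{eq:Gprime} and \eqref{eq:gamma}, the functions $H_t$ are analytic and locally uniformly bounded, and the limits $\gamma_+ \leq \gamma_-$ exist.

  Finally let $\Sigma^* = \{ \Phi_1 = 0 \}$, and let $E$ be a finite union of compact intervals that is a neighbourhood of $\Sigma^*$ in $[0, \infty)$. For small $\epsilon > 0$ we have $\Phi_1 + \epsilon U^{\nu_E} \leq 0$. So $(*)$ with $\lambda = \mu_V + \epsilon \nu_E$ and $t = 1 + \epsilon$ gives
  \begin{equation} \label{eq:gamma_lower}
    \gamma_+ \geq \gamma(\nu_E) > 0. \qedhere
  \end{equation}
\end{proof}

\subsection{Analytic potentials}

\begin{lemma} \label{lem:analytic}
  Let $V$ be as in Theorem \ref{thm:analytic}. Then $g_2^{\mu_V}$ extends analytically to a neighbourhood of $0$, and parts 1 and 3 of Theorem \ref{thm:analytic} hold, with $\gamma_{\pm}$ from Proposition \ref{prop:deformation}.
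\end{lemma}

\begin{proof}
  Near $0$, add to $G^{\mu_V}$ on $-S_1$ the value of $V(x)$ at $x = -(-\zeta)^{a_1}$. Since $U^{\mu_V} = V$ near $0$, the result is bounded and continuous across $\Gamma$. So it is an analytic function $\sum_{l \geq 1} \mathsf{b}_l \zeta^l$ with real coefficients. By \eqref{eq:ImG},
  \begin{equation} \label{eq:series}
    \mu_V([0, r]) = \frac{1}{\pi} \sum_{l \geq 1} \mathsf{b}_l \sin(l\varphi) r^l.
  \end{equation}
  Part 1 follows, with $k$ the index of the first nonzero term.

  Next we describe $\Sigma^*$ by the argument of \cite{DKM}, working in the variable $x$. By \eqref{eq:EL}, $\mu_V$ is the classical equilibrium measure for the external field
  \[
    \widetilde{V}(x) = V(x) - \int \log \frac{x^{\theta} - y^{\theta}}{x - y} d\mu_V(y),
  \]
  which is analytic on $(0, \infty)$. Variation of the energy under $x \mapsto x + \epsilon f(x)$ gives
  \[
    \iint \frac{f(x) - f(y)}{x - y} d\mu_V(x) d\mu_V(y) = \int f \widetilde{V}' d\mu_V, \qquad f \in C_c^{\infty}(0, \infty).
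  \]
  Take $f(x) = \chi(x)/(z - x)$, where $\chi$ is a cutoff equal to $1$ near a given $x_0 > 0$. With $m(z) = \int (z - x)^{-1} d\mu_V(x)$, we find that $m^2 - \widetilde{V}' m$ is analytic near $x_0$. Thus $q = (m - \widetilde{V}'/2)^2$ is real analytic on $(0, \infty)$, and $q \not\equiv 0$ because $\mu_V \neq 0$.

  Where $q < 0$, the measure $\mu_V$ has the positive density $\sqrt{-q}/\pi$. Where $q > 0$, it has no mass and $\Phi_1' = \pm 2\sqrt{q} \neq 0$, so these points are not in $\Sigma^*$. The zeros of $q$ do not accumulate at $0$, by part 1. So $O = \{ q < 0 \}$ is a finite union of open intervals, its closure is $\Sigma = \supp \mu_V$, and $\Sigma^* \setminus O$ is finite.

  Let $E \subset O \cup \{ 0 \}$ be a finite union of compact intervals containing $[0, 2\delta]$. For small $\eta$ and $\epsilon$ we have $\mu_V + \nu_0 \geq \epsilon \nu_E^{[\eta]}$. Applying $(*)$ to $\mu_V - \epsilon \nu_E^{[\eta]}$ and letting $\eta \to 0$, we get $\gamma_- \leq \gamma(\nu_E)$.

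  Now let $E$ increase to $O \cup \{ 0 \}$ here, and decrease to $\Sigma^*$ in \eqref{eq:gamma_lower}. In both cases $\nu_E \to \nu_{\Sigma}$ weakly. Indeed, the upper limit of the energies of $\nu_E$ is at most the energy of $\nu_{\Sigma}$; in the first case one compares with the normalized restriction of $\nu_{\Sigma}$ to $E$. By lower semicontinuity any limit point has no greater energy, so it has no atoms, is carried by $\Sigma$, and equals $\nu_{\Sigma}$. Weak convergence implies that the potentials converge in $L^1_{\mathrm{loc}}$ up to additive constants, and the constants are fixed by the vanishing on $[0, 2\delta]$. The potentials are uniformly $\bigO(\log r)$ at $\infty$. Hence $\gamma(\nu_E) \to \gamma(\nu_{\Sigma})$, and $\gamma_+ = \gamma_- = \gamma(\nu_{\Sigma})$.

  Finally suppose that $\Sigma$ is the interval $0 \leq x \leq b$. The claimed value equals $a_1^{1/a_1} a_2^{1/a_2} b^{-1/a_1}$, so by symmetry we may assume $\theta \geq 1$. Let $J(s) = c_V (s + 1)(1 + 1/s)^{1/\theta}$. By \cite[Lemma 4.1]{CR}, there is a Jordan curve through $-1$ and $1/\theta$ such that $z = J(s)$ maps its exterior onto $\C \setminus [0, b]$, and $\xi = J(s)^{\theta}$ maps its interior onto $(\C \cup \{ \infty \}) \setminus [0, b^{\theta}]$.

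  Consider the function of $s$ equal to $-u_1^{\nu_{\Sigma}}$ at $z = -\zeta^{a_1}$ outside the curve, and to $u_2^{\nu_{\Sigma}}$ at $\xi = -\zeta^{a_2}$ inside. It is harmonic across the curve, by \eqref{eq:ImG} and since $U^{\nu_{\Sigma}} = 0$ on $\Sigma$. It differs from $-\log |s|$ by a bounded function, and it vanishes at $s = -1$. So it equals $-\log |s|$. As $s \to -1_+$ we have $\zeta \sim c_V^{\theta/(\theta + 1)} (s + 1)$, and therefore $\gamma(\nu_{\Sigma}) = c_V^{-\theta/(\theta + 1)}$.
\end{proof}

\begin{rmk} \label{rmk:A2}
  In the setting of \cite{WX}, put $\mathsf{U}(z) = zV'(z)$. It is shown in \cite[Section 2.2]{WX} that $\frac{\theta + 1}{\theta} A_2 = \frac{1}{2\pi i} \oint J \mathsf{U}'(J) \frac{ds}{s + 1}$, on a contour around the curve above. Since $J'/J = (s - 1/\theta)/(s(s + 1))$, integration by parts gives
  \[
    A_2 = \frac{1}{\theta + 1} \cdot \frac{1}{2\pi i} \oint \frac{\mathsf{U}(J(s))}{(s - 1/\theta)^2} ds.
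  \]
  By \cite[Section 2.1]{WX}, the square root vanishing of the density at $b$ means that the right-hand side is positive. So assumption (iii) follows from (ii).
\end{rmk}

\section{A priori estimates} \label{sec:apriori}

In this section and the next we assume Regularity Condition \ref{cond:varying}, and we rescale $r$ by $\eps_n$. Thus $W(r) = nV_n(\eps_n r)$, and $\widetilde{\mu}_n$ is the measure with distribution function $\N_n$. We write
\[
  \br{P, Q}_n = \int_0^{\infty} P(x) Q(x^{\theta}) x^{\alpha} e^{-W} dx.
\]
From now until the end of Section \ref{sec:limit}, $\K_n$ denotes the kernel for this pairing, that is, the function $\eps_n^{a_1(\alpha + 1)} \K_n(\eps_n^{a_1} z, \eps_n^{a_2} \xi)$ of \eqref{eq:varying}. We shall often use that $n \leq Cr^C$ when $r \geq \delta/(2\eps_n)$.

\subsection{Reference measure and test polynomials}

\begin{lemma} \label{lem:reference}
  There is a positive measure $\mu = \psi(r) dr$ of mass $n$, with $\psi$ smooth and $[2, 3] \subseteq \supp \mu \subset (1, \infty)$, such that:
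  \begin{enumerate}
  \item $\psi(r) \leq \br{r}^C$. For each $L$ there is $R$ such that $\mu([0, R]) \geq L$ for all large $n$.
  \item $U^{\mu} \leq W + C$ on $[0, \infty)$. Also $U^{\mu}(r) \geq W(r) - C$ whenever $|r - r_0| \leq \br{r_0}^{-C}$ for some $r_0 \in \supp \mu$.
  \item $|u_j^{\mu} - u_j^{\widetilde{\mu}_n}| \leq C$ on $\overline{S_j}$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Fix $R_0 \geq 3$ such that $\widetilde{\mu}_n \geq 0$ on $[R_0, \infty)$ and $\N(R_0) > 0$. Replace the part of $\widetilde{\mu}_n$ on $[0, R_0]$ by the uniform measure of the same mass on $[2, 3]$, and call the result $\mu'$. The difference has mass zero and a bounded density on $[0, R_0]$, so $|U^{\mu'} - U^{\widetilde{\mu}_n}| \leq C$.

  Let $\eta = n^{-1/\varkappa}$ and $|s| \leq 3\eta$. For $r \in \supp \mu'$, the H\"older condition gives $|W(re^s) - W(r)| \leq C$, and so
  \[
    U^{\mu'}(re^s) \leq W(re^s) + C \leq W(r) + C \leq U^{\mu'}(r) + C.
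  \]
  The left-hand side is the potential of a dilate of $\mu'$. By Lemma \ref{lem:domination}, the outer inequality holds for all $r$. Changing the sign of $s$, we get $|U^{\mu'}(re^s) - U^{\mu'}(r)| \leq C$ for all $r$.

  Put $\mu = (\mu')^{[\eta]}$. Then $|U^{\mu} - U^{\widetilde{\mu}_n}| \leq C$. This gives the upper bound in part 2, and it gives part 3 by \eqref{eq:layer} and (W1).

  For $r, r_0 \leq \delta/(2\eps_n)$, the bound on $\psi(r)$ and the lower bound in part 2 follow from the bound on $\N_n'$ and from $U^{\widetilde{\mu}_n} = W$ on $[0, \delta/\eps_n]$. For larger $r$ we have $\psi(r) \leq Cn/\eta \leq \br{r}^C$. For larger $r_0$ we have $\br{r_0}^{-C} \leq \eta$, so the point $r$ in part 2 is within a factor $e^{3\eta}$ of $\supp \mu'$, and the estimates above give the lower bound. The last claim of part 1 holds because $\N_n \to \N$ and $\N(r) \to \infty$.
\end{proof}

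\begin{lemma} \label{lem:gauge}
  There are real entire functions $W_{n, j}$ such that, uniformly on bounded subsets of $\overline{S_j}$,
  \begin{equation} \label{eq:gauge}
    u_j^{\widetilde{\mu}_n}(\zeta) - \Re W_{n, j}(-\zeta^{a_j}) \to \Re h_j(\zeta), \qquad j = 1, 2.
  \end{equation}
  For any such functions, $W(r) - W_{n, 1}(r^{a_1}) - W_{n, 2}(r^{a_2}) \to 0$ locally uniformly.
\end{lemma}

\begin{proof}
  We have $|\widetilde{\mu}_n|([0, r]) \leq \br{r}^C$ for all $r$. Let $z = -\zeta^{a_j}$ and fix a large integer $m$. The function
  \begin{equation} \label{eq:canonical}
    \int \Bigl[ \log \Bigl( 1 - \frac{z}{t^{a_j}} \Bigr) + 1_{t \geq 1} \sum_{l = 1}^m \frac{z^l}{l t^{l a_j}} \Bigr] d\widetilde{\mu}_n(t)
  \end{equation}
  differs from $g_j^{\widetilde{\mu}_n}$ by a real polynomial in $z$, and the tails of the integral are small uniformly in $n$. On a bounded interval, the densities $\N_n'$ are bounded and converge weak-$*$ to $\N'$. For $z$ in a bounded set, the real parts of the integrands form a relatively compact subset of $L^1$ of that interval. So the real part of \eqref{eq:canonical} converges, uniformly on bounded sets, to that of the same integral with $d\N$.

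  By \eqref{eq:h_boundary}, this last integral minus $h_j(\zeta)$ is real on both sides of the positive $z$-axis. It is also real for $z < 0$ and bounded near $0$. By reflection it is a real entire function of $z$, which we include in $W_{n, j}$. The final assertion follows from \eqref{eq:gauge}, \eqref{eq:h_boundary} and $W = U^{\widetilde{\mu}_n}$ on $[0, \delta/\eps_n]$.
\end{proof}

The proof of Theorem \ref{thm:varying} will work for any choice of $W_{n, j}$ satisfying \eqref{eq:gauge}. Next we discretize $\mu$ in the standard way. Put $d(\xi) = \dist(\xi, [0, \infty))/|\xi|$.

\begin{lemma} \label{lem:test}
  For each $M' > 0$ there is a real polynomial $T$ of degree less than $n$, positive on $(-\infty, 0]$, such that for $\xi = -\zeta^{a_2}$ with $\zeta \in \overline{S_2} \setminus \{ 0 \}$,
  \[
    \bigl( d(\xi)/\br{\zeta} \bigr)^{C} e^{u_2^{\mu}(\zeta)} \leq |T(\xi)| \leq C \br{\zeta}^{-M'} e^{u_2^{\mu}(\zeta)}.
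  \]
  Here $C$ depends on $M'$.
\end{lemma}

\begin{proof}
  Let $y_l$ be the smallest point with $\mu([0, y_l]) = l$. For a fixed integer $L \geq 1$, put $T(\xi) = \prod_{l = L + 1}^n (1 - \xi/y_l^{a_2})$, and let $\mu_L$ be the restriction of $\mu$ to $[y_L, \infty)$. The distribution function of $\sum_{l > L} \delta_{y_l} - \mu_L$ is bounded by $1$ and has compact support in $(1, \infty)$. So the integral of a continuous function against this measure is bounded by the total variation of the function on $[1, \infty)$.

  The function $f(t) = \log |1 - \xi/t^{a_2}|$ has at most two intervals of monotonicity, and $\log d(\xi) \leq f \leq \log(1 + |\xi|)$ on $[1, \infty)$. Hence
  \[
    \log |T(\xi)| \geq u_2^{\mu_L}(\zeta) - C\log \bigl( \br{\zeta}/d(\xi) \bigr).
  \]
  For the upper bound, use $f^* = \max(f, -C_1 \log \br{\zeta})$. If $C_1$ is large, then $\int (f^* - f) d\mu \leq C$ by the bound on $\psi$. So $\log |T(\xi)| \leq u_2^{\mu_L}(\zeta) + C\log \br{\zeta}$, with $C$ independent of $L$.

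  Finally, by part 1 of Lemma \ref{lem:reference}, $u_2^{\mu} - u_2^{\mu_L} = La_2 \log \br{\zeta} + \bigO(1)$, with an error that depends on $L$ but not on $n$. Take $L$ large.
\end{proof}

\subsection{Estimates for the kernel}

Let $s_0 \geq 1$, $\xi_0 = -s_0^{a_2}$ and $P = \K_n(\cdot, \xi_0)$. The constants in this subsection do not depend on $s_0$. We have
\begin{equation} \label{eq:reproduce_n}
  \br{P, Q}_n = Q(\xi_0), \qquad \deg Q < n.
\end{equation}
If $P$ changed sign on $(0, \infty)$ only at $m \leq n - 2$ points $x_l$, then the polynomial $Q(\xi) = (\xi - \xi_0) \prod_l (\xi - x_l^{\theta})$ would violate \eqref{eq:reproduce_n}. So $P$ has $n - 1$ simple positive zeros $t_l^{a_1}$. Taking $Q = \prod_l (1 - \xi/t_l^{a_2})$ shows that $P(0) > 0$.

Let $\mu_0$ be a fixed positive measure on $[2, 3]$ with a smooth density and mass $M$, to be chosen shortly. Then
\begin{equation} \label{eq:mu0}
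  u_j^{\mu_0}(\zeta) = Ma_j \log \br{\zeta} + \bigO(1) \quad \text{on } \overline{S_j}.
\end{equation}
Define
\begin{gather*}
  \sigma = \sum_l \delta_{t_l} - \mu - \mu_0, \qquad A = \max U^{\sigma}, \qquad Y = A - U^{\sigma} \geq 0, \qquad v_j(\zeta) = \int Y d\omega_{j, \zeta}, \\
  \check{P}(\xi) = e^{-A/a_1} \prod_l \bigl( 1 - \xi/t_l^{a_2} \bigr), \qquad \Lambda = \log P(0) + \frac{A}{a_2} - u_2^{\mu}(s_0).
\end{gather*}
By \eqref{eq:layer} and (W1), $u_j^{\sigma} = (1 - 1/a_j) A - v_j$. Therefore
\begin{align}
  \log |P(-\zeta^{a_1})| & = \Lambda + u_2^{\mu}(s_0) + u_1^{\mu}(\zeta) + u_1^{\mu_0}(\zeta) - v_1(\zeta), & \zeta & \in S_1, \label{eq:P} \\
  \log |\check{P}(-\zeta^{a_2})| & = u_2^{\mu}(\zeta) + u_2^{\mu_0}(\zeta) - v_2(\zeta), & \zeta & \in S_2. \label{eq:Pcheck}
\end{align}
On the positive axis,
\begin{equation} \label{eq:product}
  P(x) \check{P}(x^{\theta}) = \exp \bigl( \Lambda + u_2^{\mu}(s_0) + U^{\mu}(r) + U^{\mu_0}(r) - Y(r) \bigr) \geq 0.
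\end{equation}

\begin{lemma} \label{lem:nikolskii}
  If $M$ is a large enough constant, then $\br{P, \check{P}}_n \geq C^{-1} e^{\Lambda + u_2^{\mu}(s_0)}$.
\end{lemma}

\begin{proof}
  Apply Lemma \ref{lem:max} with $\mu + \mu_0$ in place of $\mu$. It gives $r_0 \in \supp \mu$ with $Y(r_0) = 0$. Let $I$ be the interval with centre $r_0$ and length $\br{r_0}^{-C_1}$, where $C_1$ is large and independent of $M$. By \eqref{eq:max} and the bound on $\psi$, the mean of $Y$ over $I$ is bounded. By Jensen's inequality, $\int_I e^{-Y} dr \geq C^{-1} \br{r_0}^{-C_1}$.

  On $I$ we have $U^{\mu} - W \geq -C$ and $e^{U^{\mu_0}} \geq C^{-1} \br{r_0}^{M(a_1 + a_2)}$. Also $x^{\alpha} dx = a_1 r^{a_1(\alpha + 1) - 1} dr$. Integrate \eqref{eq:product} over $I$, and take $M(a_1 + a_2) \geq C_1 + 1$.
\end{proof}

We fix such an $M$. The following proposition is the central estimate.

\begin{prop} \label{prop:apriori}
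  For all $s, s_0 \geq 1$ and $\zeta \in \overline{S_1}$,
  \begin{gather}
    |\Lambda| \leq C\log \br{s_0}, \qquad \int Y d\varpi_s \leq C\log(\br{s} \br{s_0}), \label{eq:Y} \\
    |\K_n(-\zeta^{a_1}, -s_0^{a_2})| \leq (\br{\zeta} \br{s_0})^C e^{u_1^{\mu}(\zeta) + u_2^{\mu}(s_0)}, \label{eq:upper} \\
    \K_n(-s^{a_1}, -s_0^{a_2}) \geq (\br{s} \br{s_0})^{-C} e^{u_1^{\mu}(s) + u_2^{\mu}(s_0)}. \label{eq:lower}
  \end{gather}
\end{prop}

\begin{proof}
  \emph{Step 1.} We have $\br{P, \check{P}}_n = \check{P}(\xi_0)$, and $v_2(s_0) \geq 0$ by (W3). So Lemma \ref{lem:nikolskii} and \eqref{eq:Pcheck} give
  \begin{equation} \label{eq:Lambda_upper}
    \Lambda \leq C\log \br{s_0}.
  \end{equation}

  \emph{Step 2.} We prove \eqref{eq:lower} when $a_1 \geq 2$. Then $v_1 \geq 0$ on $S_1$ by (W2), so \eqref{eq:P} bounds $|P|$ on the positive axis by $e^{\Lambda + u_2^{\mu}(s_0)} \br{r}^C e^{u_1^{\mu}}$. Take $T$ from Lemma \ref{lem:test} with $M'$ large. Since $U^{\mu} \leq W + C$,
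  \begin{equation} \label{eq:PT}
    \int_0^{\infty} |P(x) T(x^{\theta})| x^{\alpha} e^{-W} dx \leq C e^{\Lambda + u_2^{\mu}(s_0)}.
  \end{equation}
  As $\br{P, T}_n = T(\xi_0)$, the lower bound for $T$ gives $\Lambda \geq -C\log \br{s_0}$.

  Let $\xi_1 = -s^{a_2}$ and $\chi(\xi) = (\xi - \xi_0)/(\xi - \xi_1)$. The function
  \[
    Q(\xi) = \chi(\xi) \bigl( \check{P}(\xi_1) T(\xi) - T(\xi_1) \check{P}(\xi) \bigr)
  \]
  is a polynomial of degree less than $n$ that vanishes at $\xi_0$. By \eqref{eq:reproduce_n},
  \[
    \check{P}(\xi_1) \br{P, \chi T}_n = T(\xi_1) \br{P, \chi \check{P}}_n.
  \]
  On $[0, \infty)$ we have $s^{-a_2} \leq \chi \leq s_0^{a_2}$. We bound the pairing on the left by \eqref{eq:PT}, and the one on the right from below by \eqref{eq:product} and Lemma \ref{lem:nikolskii}. This gives $\check{P}(\xi_1) \geq C^{-1} (ss_0)^{-a_2} T(\xi_1)$. By \eqref{eq:Pcheck} and Lemma \ref{lem:test}, $v_2(s) \leq C\log(\br{s} \br{s_0})$. By (W3) the same holds for $v_1(s)$, and now \eqref{eq:P} gives \eqref{eq:lower}.

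  \emph{Step 3.} Inequality \eqref{eq:lower} is invariant under the symmetry, and one of $a_1, a_2$ is at least $2$. So \eqref{eq:lower} holds for every $\theta$. By \eqref{eq:P}, it says that $\Lambda - v_1(s) \geq -C\log(\br{s} \br{s_0})$. Together with $v_1(s) \geq 0$, \eqref{eq:Lambda_upper} and (W3), this proves \eqref{eq:Y}.

  By (W2), $-v_1(\zeta) \leq C\int Y d\varpi_{|\zeta|}$. So \eqref{eq:P} and \eqref{eq:Y} give \eqref{eq:upper} for $|\zeta| \geq 1$. For $|\zeta| \leq 1$ it follows from the maximum principle, since $u_1^{\mu}$ is a harmonic function of $z = -\zeta^{a_1}$ in the closed unit disc.
\end{proof}

\subsection{Estimates for the Cauchy transform}

From now on $s_0$ is fixed, and constants may depend on it. Define
\begin{equation}
  \Ca_n(\xi) = \int_0^{\infty} \frac{P(x) x^{\alpha} e^{-W}}{x^{\theta} - \xi} dx + \frac{1}{\xi - \xi_0}.
\end{equation}
Applying \eqref{eq:reproduce_n} to a difference quotient, we get for $\deg Q \leq n$
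\begin{equation} \label{eq:QC}
  Q(\xi) \Ca_n(\xi) = \int_0^{\infty} \frac{P(x) Q(x^{\theta}) x^{\alpha} e^{-W}}{x^{\theta} - \xi} dx + \frac{Q(\xi_0)}{\xi - \xi_0}.
\end{equation}

\begin{prop} \label{prop:cauchy}
  For $\xi = -\zeta^{a_2}$ with $\zeta \in S_2$ and $|\zeta| \geq 2s_0$,
  \begin{equation} \label{eq:C_upper}
    |\Ca_n(\xi)| \leq \bigl( \br{\zeta}/d(\xi) \bigr)^C e^{u_2^{\mu}(s_0) - u_2^{\mu}(\zeta)}.
  \end{equation}
  For $s \geq 2s_0$, put
  \[
    X_n(s) = \frac{\log P(-s^{a_1}) - u_1^{\mu}(s) - u_2^{\mu}(s_0)}{a_1} + \frac{\log |\Ca_n(-s^{a_2})| + u_2^{\mu}(s) - u_2^{\mu}(s_0)}{a_2} + \log s.
  \]
  Then for all $2s_0 \leq R_1 \leq R$,
  \begin{equation} \label{eq:average}
    \int_{R_1}^R X_n(s) \frac{ds}{s} \leq C\log R.
  \end{equation}
\end{prop}

\begin{proof}
  For \eqref{eq:C_upper}, take $Q = T$ in \eqref{eq:QC} with $M'$ large, and use \eqref{eq:upper}, Lemma \ref{lem:test} and $U^{\mu} \leq W + C$.

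  Next take $Q = \check{P}$ and $\xi = -s^{a_2} < \xi_0$. Since $\check{P}(\xi_0) = \br{P, \check{P}}_n$,
  \[
    (\xi - \xi_0) \check{P}(\xi) \Ca_n(\xi) = \int_0^{\infty} P(x) \check{P}(x^{\theta}) \frac{x^{\theta} - \xi_0}{x^{\theta} - \xi} x^{\alpha} e^{-W} dx.
  \]
  The right-hand side lies between $0$ and $\check{P}(\xi_0) \leq Ce^{u_2^{\mu}(s_0)}$. Insert \eqref{eq:P} and \eqref{eq:Pcheck} in $X_n$. The terms with $\mu_0$ cancel up to $\bigO(1)$ by \eqref{eq:mu0}, and we obtain
  \[
    X_n(s) \leq \frac{v_2(s)}{a_2} - \frac{v_1(s)}{a_1} + C.
  \]
  By \eqref{eq:layer},
  \[
    \frac{v_2(s)}{a_2} - \frac{v_1(s)}{a_1} = \int_0^{\infty} Y(r) \, \Psi \Bigl( \log \frac{r}{s} \Bigr) \frac{dr}{r}, \qquad \Psi(y) = \sum_{j = 1}^2 \frac{(-1)^j \sin \varphi_j}{2\pi a_j (\cosh y - \cos \varphi_j)}.
  \]
  We have $\Psi(y) = \bigO(e^{-|y|})$, and by (W1), $\int_{\mathbb{R}} \Psi = \frac{1}{a_2 a_1} - \frac{1}{a_1 a_2} = 0$. So $\Psi$ has a primitive that is $\bigO(e^{-|y|})$. Hence the integral of the last display over $[R_1, R]$ with respect to $ds/s$ is at most $C\int Y d\varpi_{R_1} + C\int Y d\varpi_R$. Now use \eqref{eq:Y}.
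\end{proof}

\section{Identification of the limit} \label{sec:limit}

\subsection{Compactness}

Let $\widehat{\K}_n(z, \xi) = e^{-W_{n, 1}(z) - W_{n, 2}(\xi)} \K_n(z, \xi)$. By Lemmas \ref{lem:reference} and \ref{lem:gauge},
\begin{equation} \label{eq:compare}
  \bigl| u_j^{\mu}(\zeta) - \Re W_{n, j}(-\zeta^{a_j}) - \Re h_j(\zeta) \bigr| \leq C + o(1),
\end{equation}
where $C$ is independent of $\zeta$, and $o(1)$ is uniform on bounded sets.

\begin{lemma} \label{lem:normal}
  The entire functions $\widehat{\K}_n$ are locally uniformly bounded on $\C^2$.
\end{lemma}

\begin{proof}
  We use Bernstein's argument for separately analytic functions; see \cite{Siciak}. Let $I = [-2, -1]$. By \eqref{eq:upper}, \eqref{eq:compare} and symmetry, $\widehat{\K}_n$ is uniformly bounded on $D \times I$ and on $I \times D$, for every bounded $D \subset \C$. Expand $\widehat{\K}_n$ in products of Chebyshev polynomials of $I$, with coefficients $c_{l, m}$. For each $R > 1$, the two bounds give $|c_{l, m}| \leq C_R R^{-l}$ and $|c_{l, m}| \leq C_R R^{-m}$. Hence $|c_{l, m}| \leq C_R R^{-(l + m)/2}$, which proves the lemma because $R$ is arbitrary.
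\end{proof}

Let $\K$ be the limit of a subsequence of $\widehat{\K}_n$. By \eqref{eq:lower}, it is positive for $z, \xi \leq -1$. Put $f = \K(\cdot, \xi_0)$. Then \eqref{eq:upper} and \eqref{eq:compare} give
\begin{equation} \label{eq:f_rough}
  |f(-\zeta^{a_1})| \leq \br{\zeta}^C e^{\Re h_1(\zeta)}, \qquad \zeta \in \overline{S_1}.
\end{equation}

Let $\widehat{\Ca}_n(\xi) = e^{W_{n, 2}(\xi) - W_{n, 2}(\xi_0)} \Ca_n(\xi)$ and $f_n(x) = e^{W_{n, 2}(x^{\theta}) - W_{n, 2}(\xi_0) - W} P(x)$. By Lemma \ref{lem:gauge}, $f_n \to f$ locally uniformly on $[0, \infty)$. For each $X > 0$, the function
\begin{equation} \label{eq:remainder}
  \widehat{\Ca}_n(\xi) - \frac{1}{\xi - \xi_0} - \int_0^X \frac{f_n(x) x^{\alpha}}{x^{\theta} - \xi} dx
\end{equation}
is analytic in $|\xi| < X^{\theta}$. By \eqref{eq:C_upper}, it is $\bigO(d(\xi)^{-C})$ uniformly in $n$, on compact subsets of $(2s_0)^{a_2} < |\xi| < X^{\theta}$. The logarithm of its modulus is subharmonic, and $\log d$ is locally integrable. So the sub-mean value inequality bounds \eqref{eq:remainder} on circles in this annulus, and hence inside them.

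Along a further subsequence, $\widehat{\Ca}_n$ therefore converges locally uniformly on $\C \setminus ([0, \infty) \cup \{ \xi_0 \})$. Its limit $\Ca$ satisfies:
\begin{enumerate}
\item[(C1)] For each $X > 0$, the function \eqref{eq:remainder}, with $\Ca, f$ in place of $\widehat{\Ca}_n, f_n$, is analytic in $|\xi| < X^{\theta}$. In particular $\Ca_+(x^{\theta}) - \Ca_-(x^{\theta}) = 2\pi i \theta^{-1} x^{\alpha + 1 - \theta} f(x)$ for $x > 0$.
\item[(C2)] $|\Ca(\xi)| \leq (\br{\zeta}/d(\xi))^C e^{-\Re h(\zeta)}$ for $\xi = -\zeta^{a_2}$, $\zeta \in S_2$, $|\zeta| \geq 2s_0$.
\end{enumerate}

\subsection{A scalar shifted RH problem}

Put $\beta_1 = \frac{\alpha + 1}{\theta} - \frac{1}{2}$ and $\beta_2 = \theta - \alpha - \frac{1}{2}$. Then
\begin{equation} \label{eq:beta}
  \beta_1 - \beta_2 = a_1(\alpha + 1 - \theta), \qquad \frac{\beta_1}{a_1} + \frac{\beta_2}{a_2} = \frac{1}{2}.
\end{equation}
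For $|\zeta| > 2s_0$, define
\begin{equation}
  F(\zeta) = e^{h(\zeta)} \times
  \begin{cases}
    \zeta^{\beta_2} \, \Ca(-\zeta^{a_2}), & \zeta \in S_2, \\[2pt]
    2\pi \theta^{-1} (-\zeta)^{\beta_1} f(-(-\zeta)^{a_1}), & \zeta \in -S_1.
  \end{cases}
\end{equation}
It satisfies $F(\bar{\zeta}) = \overline{F(\zeta)}$.

\begin{prop} \label{prop:decay}
  $F(\zeta) = \bigO(1/\zeta)$ as $\zeta \to \infty$, uniformly up to $\Gamma$.
\end{prop}

\begin{proof}
  Fix a small $y_0 > 0$. For $\zeta = re^{i(\varphi + y)}$ with $0 \leq y \leq 2y_0$, the point $\zeta^* = e^{-2i\varphi} \zeta$ lies in $\overline{S_2}$. Put
  \[
    \Delta(\zeta) = e^{2i\beta_2 \varphi} e^{h(\zeta) - h(\zeta^*)} F(\zeta^*).
  \]
  At $y = 0$, the points $\zeta$ and $\zeta^*$ correspond to the lower and the upper side of the cut of $\Ca$. By (C1) and \eqref{eq:beta}, the boundary value of $F$ at $\zeta$ from $-S_1$ is $e^{h(\zeta)} \zeta^{\beta_2} (\Ca_- - \Ca_+)$. Therefore
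  \begin{equation} \label{eq:jump}
    F(\zeta)\big|_{S_2} = F(\zeta)\big|_{-S_1} + \Delta(\zeta), \qquad \arg \zeta = \varphi.
  \end{equation}
  Since $h$ is admissible, for large $r$ we have
  \begin{equation} \label{eq:lens}
    \Re \bigl( h(\zeta) - h(\zeta^*) \bigr) = -2 \sum_{l = 1}^k \mathsf{c}_l r^l \sin(l\varphi) \sin(ly) \leq -r^k y/C.
  \end{equation}

  Let $\widetilde{F} = F + \Delta$ for $\varphi < \arg \zeta < \varphi + y_0$. Define $\widetilde{F}$ by conjugation in the reflected sector, and let $\widetilde{F} = F$ elsewhere. By \eqref{eq:jump}, $\widetilde{F}$ is analytic across $\Gamma$. By \eqref{eq:f_rough}, (C2) and \eqref{eq:lens}, it is bounded for large $|\zeta|$ by a power of $|\zeta|$ times a negative power of the angular distance to $\Gamma$. The sub-mean value inequality for $\log |\widetilde{F}|$ removes the second factor, so $\widetilde{F}$ has polynomial growth.

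  The only jumps of $\widetilde{F}$ are on the rays $\arg \zeta = \pm(\varphi + y_0)$. They are analytic and exponentially small in sectors around these rays, by \eqref{eq:lens}. So their Cauchy transform is uniformly $\bigO(1/\zeta)$. After subtracting it, we are left with a function that is analytic near $\infty$ and has polynomial growth. Thus
  \[
    \widetilde{F}(\zeta) = \Pi(\zeta) + \bigO(1/\zeta)
  \]
  for a polynomial $\Pi$.

  Suppose $\Pi \not\equiv 0$. Then $|F(\pm s)| \geq 1/C$ for $s \geq R_1$, if $R_1$ is large. By \eqref{eq:compare} and \eqref{eq:beta}, uniformly on each interval $[R_1, R]$,
  \[
    X_n(s) \geq \frac{\log |F(-s)|}{a_1} + \frac{\log |F(s)|}{a_2} + \frac{1}{2} \log s - C - o(1),
  \]
  with $C$ independent of $R$. Letting $n \to \infty$ in \eqref{eq:average}, we get $\frac{1}{4} (\log^2 R - \log^2 R_1) \leq C\log R$ for all $R \geq R_1$. This is false for large $R$.

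  Hence $\Pi = 0$, and $F = \widetilde{F} = \bigO(1/\zeta)$ outside the two thin sectors. In particular this holds on $S_2$. By \eqref{eq:lens}, $\Delta = \bigO(1/\zeta)$, which gives the bound in the thin sectors as well.
\end{proof}

\begin{prop} \label{prop:limit}
  Every subsequential limit $\K$ of $\widehat{\K}_n$ has the properties stated in Theorem \ref{thm:kernel}.
\end{prop}

\begin{proof}
  On $-S_1$, Proposition \ref{prop:decay} says that $f = \K(\cdot, \xi_0) \in \E_1$. Let $f_2 \in \E_2$. By (C1), for $R > 2s_0$,
  \[
    \frac{1}{2\pi i} \oint_{|\xi| = R^{a_2}} \Ca(\xi) f_2(\xi) d\xi = f_2(\xi_0) - \int_0^{R^{a_1}} f(x) f_2(x^{\theta}) x^{\alpha} dx.
  \]
  By Proposition \ref{prop:decay}, the integrand on the left is $\bigO(R^{-1 - \beta_2 - 3/2 - \alpha}) = \bigO(R^{-\theta - 2})$. The circle has length $2\pi R^{\theta + 1}$, so the left-hand side tends to $0$. Thus $\br{f, f_2} = f_2(\xi_0)$. The point $\xi_0 \leq -1$ was arbitrary, and the statements about $\K(z, \cdot)$ follow by symmetry. Positivity was noted after Lemma \ref{lem:normal}.
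\end{proof}

\section{Proofs of the main theorems} \label{sec:proofs}

\subsection{Proof of Theorems \ref{thm:kernel} and \ref{thm:varying}}

If $\K$ and $\K'$ both have the properties in Theorem \ref{thm:kernel}, then for $z, \xi \leq -1$,
\[
  \K'(z, \xi) = \br{\K(\cdot, \xi), \K'(z, \cdot)} = \K(z, \xi).
\]
Both are entire, so $\K = \K'$.

For existence, Proposition \ref{prop:limit} reduces the task to finding one sequence that satisfies Regularity Condition \ref{cond:varying} for the given $h$. For large $n$, define $\eps_n$ by $\N(1/\eps_n) = n$. Let $\mu_n$ be the measure on $[0, 1]$ with distribution function $\N(r/\eps_n)/n$, and put
\begin{equation} \label{eq:example}
  V_n(r) = U^{\mu_n}(r) + \max(r - 1, 0).
\end{equation}
The density of $\mu_n$ converges uniformly to $kr^{k - 1}$. In particular it is uniformly bounded, so the $V_n$ are uniformly H\"older continuous on $[0, 2]$. The other requirements hold with $B = \delta = 1$ and $\N_n = \N$ on $[0, 1/\eps_n]$. This proves Theorem \ref{thm:kernel}.

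By Lemma \ref{lem:normal}, Proposition \ref{prop:limit} and uniqueness, the whole sequence $\widehat{\K}_n$ converges to $\K_h$. This is \eqref{eq:varying}.

For \eqref{eq:p}, work in the rescaled variable. The polynomial $\K_n^{\alpha}(z, -1) - z\K_n^{\alpha + 1}(z, -1)$ has degree at most $n$. By \eqref{eq:reproduce_n} for $\alpha$ and $\alpha + 1$, it is orthogonal to $Q(x^{\theta})$ whenever $\deg Q < n$. So it is a multiple of $p_n(\eps_n^{a_1} z)$, and it is positive at $z = -1$. Now apply \eqref{eq:varying} with $\alpha$ and $\alpha + 1$. The denominator in \eqref{eq:p} is positive by Theorem \ref{thm:kernel}. The proof of \eqref{eq:q} is the same, with $\alpha + \theta$ in place of $\alpha + 1$. \qed

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:analytic}}

Let $t = n/N$, $V_n = V/t$ and $\mu_n = \lambda_t/t$, with $\lambda_t$ from Proposition \ref{prop:deformation}. Parts 1 and 2 of Regularity Condition \ref{cond:varying} hold. By \eqref{eq:ImG}, for $r \leq \delta/\eps_n$,
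\[
  \N_n(r) = N\mu_V([0, \eps_n r]) + \frac{n - N}{\pi} \Im H_t(\eps_n r e^{i\varphi}),
\]
where the last term is absent if $N = n$.

By Regularity Condition \ref{cond:edge} and \eqref{eq:constants}, the first term tends to $a_1 |\sin k\varphi| r^k/(\pi k)$, and its derivative lies between $r^{k - 1}/C$ and $Cr^{k - 1}$. The second term tends to $-\tau r \sin \varphi/\pi$, and its derivative is $\bigO(|N - n| \eps_n)$. This bound is $\bigO(1)$, and it is $o(1)$ if $k = 1$. So $\N_n' \geq 0$ on $[C, \delta/\eps_n]$, and part 3 holds with $h = h^{(k, \tau)}$. Theorem \ref{thm:varying} now gives \eqref{eq:main} with $R_n = W_{n, 2}$.

Parts 1 and 3 of Theorem \ref{thm:analytic} were proved in Lemma \ref{lem:analytic}. If $k \leq 2$ or $\theta$ is irrational, then $\sin l\varphi \neq 0$ for $1 \leq l < k$. So $\mathsf{b}_l = 0$ for these $l$ in \eqref{eq:series}, and
\[
  g_2^{\widetilde{\mu}_n}(\zeta) = N g_2^{\mu_V}(\eps_n \zeta) + (n - N) H_t(\eps_n \zeta) \to h^{(k, \tau)}(\zeta)
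\]
locally uniformly. Thus \eqref{eq:gauge} holds with $W_{n, 2} = 0$, which proves part 2. \qed

\subsection{Proof of Theorem \ref{thm:hard_limit}}

Replacing $\eps_n$ by $\lambda \eps_n$ in Theorem \ref{thm:varying} shows that, for $\lambda > 0$,
\begin{equation} \label{eq:scaling}
  K_{h(\lambda \, \cdot)}(x, y) = \lambda^{a_1} K_h(\lambda^{a_1} x, \lambda^{a_1} y).
\end{equation}
Let $h^{(m)}$ and $h$ be admissible polynomials of bounded degree, with $h^{(m)} \to h$. Suppose that all the functions $\Im h^{(m)}(re^{i\varphi})$ are nondecreasing on a common interval $[C, \infty)$. We claim that $\K_{h^{(m)}} \to \K_h$.

For each $m$, take the ensemble \eqref{eq:example} built from $h^{(m)}$, with $n = n_m$. Choose $n_m$ so large that the errors in \eqref{eq:gauge} and \eqref{eq:varying} are less than $1/m$ for arguments of modulus at most $m$. If $n_m$ grows fast enough, this diagonal sequence satisfies Regularity Condition \ref{cond:varying} and \eqref{eq:gauge} with the polynomial $h$. The proof of Theorem \ref{thm:varying} applies along any sequence of $n$, and the claim follows.

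The claim gives continuity in $\tau$. As $\tau \to -\infty$, it also applies to $h^{(k, \tau)}(\zeta/|\tau|) \to \zeta$. Together with \eqref{eq:scaling}, this completes the proof. \qed

\end{document}
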